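\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{An Elementary Proof of Kargin's Limit Theorem\\ for Free Unitary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

\begin{quotation}
This paper derives Kargin's criterion for the convergence of products of free
unitary operators to the uniform law directly from the definition of freeness,
with no use of transforms or complex analysis.
\end{quotation}

\section{Introduction}

Let $X$ be a unitary operator in an algebra with an expectation $E$. The
numbers $E(X^{k})$ are the moments of a probability measure on the unit circle,
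called the distribution of $X$. For a matrix and the normalized trace, this
measure gives equal weights to the eigenvalues. When unitary operators are
free, their distributions determine the distribution of their product, and one
expects a long product to spread evenly around the circle.

When does this happen? \citet{kargin08} found the complete answer:

\begin{theorem}[Kargin]\label{main}
Let $X_{1},X_{2},\ldots$ be free unitary operators, and put $a_{i}=EX_{i}$ and
$\Pi_{n}=X_{1}\cdots X_{n}$. For the distribution of $\Pi_{n}$ to converge
weakly to the uniform law on the circle, it is necessary and sufficient that
one or more of these conditions be satisfied:\newline
(i) At least two of the means $a_{i}$ vanish;\newline
(ii) Exactly one mean, $a_{i}$, vanishes, and $a_{i+1}\cdots a_{n}\to0$ as
$n\to\infty$;\newline
(iii) Exactly one of the operators $X_{i}$ is uniformly distributed;\newline
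(iv) No mean vanishes, and $a_{1}\cdots a_{n}\to0$ as $n\to\infty$.
\end{theorem}

Most of Kargin's proof is devoted to the sufficiency of (iv) when the means
stay away from zero. He treats this case with the $S$-transform of
\citet{voiculescu87}, Lagrange inversion, and ten lemmas of analytic estimates.
Related results have also been obtained by analytic methods.
\citet{bercovici_wang08} and \citet{chistyakov_goetze08} proved limit theorems
for infinitesimal triangular arrays. In particular, Theorem 4.4 of the former
paper characterizes convergence of such arrays to the uniform law. It relies on
the result of \citet{bercovici_voiculescu92} that no other freely infinitely
divisible law on the circle has mean zero. For identically distributed factors,
\citet{anshelevich_wang_zhong14} used subordination to show that even the
densities converge.

Our observation is that the difficult case needs no separate method. Two free
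unitaries with zero means have a uniform product, by the very definition of
freeness. Hence two free unitaries with small means have a nearly uniform
product. Under condition (iv), $\Pi_{n}$ can always be cut into two blocks with
small means, even if no single factor has a small mean. For example, let
$a_{i}=i/(i+1)$. The first $m$ factors form a block with mean $1/(m+1)$, the
others form a block with mean $(m+1)/(n+1)$, and both numbers are small when
$1\ll m\ll n$.

The closest earlier arguments are in \citet{kargin08} itself. His Lemma 7 is a
version of our Proposition \ref{estimate} with an unspecified constant, and he
applies it to a product cut in two when individual factors have zero or
arbitrarily small means. The identity in our Lemma \ref{first} appears in the
proof of his Lemma 12. He obtains both facts from a recursive formula for mixed
moments. Here each is proved by a single expansion, and the choice of the cut
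replaces the whole analytic part of his paper.

Section \ref{background} recalls the definitions, and Section \ref{outline}
gives the plan. Section \ref{auxiliary} proves a moment identity. Section
\ref{analysis} deduces Theorem \ref{main} from this identity and one
inequality, which is checked in Section \ref{key}. Section \ref{conclusion}
comments on rates.

\section{Definitions and Background\label{background}}

\begin{definition}
By a \emph{non-commutative probability space} we mean a unital
$C^{\ast}$-algebra with a positive linear functional $E$ such that $E(1)=1$.
\end{definition}

Such a functional satisfies $|E(T)|\leq\Vert T\Vert$. We do not assume that it
is a trace. We call $T$ \emph{centered} if $ET=0$, and we write
$T^{\circ}=T-ET$.

\begin{definition}
Unital subalgebras $\mathcal{A}_{i}$ are \emph{free} if
$E(T_{1}\cdots T_{r})=0$ whenever the factors $T_{s}\in\mathcal{A}_{i(s)}$ are
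centered and the product is \emph{alternating}, that is, $i(s)\neq i(s+1)$ for
$1\leq s<r$. Operators are free if the unital $\ast$-algebras that they
generate are free.
\end{definition}

We need three standard facts. First, disjoint subfamilies of a free family
generate free algebras (see Section 2.5 in \citet{voiculescu_dykema_nica92}).
Indeed, by induction on the length of a word, each element generated by a
subfamily is a scalar plus a sum of alternating products of centered factors.
The scalar is the expectation of the element, so it is absent if the element is
centered. Products that come from disjoint subfamilies remain alternating when
they are concatenated.

Second, if $A$ and $B$ are free, then $E(A^{\circ}B^{\circ})=0$, which says that
\begin{equation}
E(AB)=E(A)E(B).  \label{mean}
\end{equation}
Thus the blocks $X_{1}\cdots X_{m}$ and $X_{m+1}\cdots X_{n}$ are free
unitaries with means $a_{1}\cdots a_{m}$ and $a_{m+1}\cdots a_{n}$.

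Third, unitaries $U_{n}$ converge in distribution to the uniform law exactly
when $E(U_{n}^{k})\to0$ for every $k\geq1$. This is Weyl's criterion. It holds
because $E(U_{n}^{-k})=\overline{E(U_{n}^{k})}$ and trigonometric polynomials
are dense in the continuous functions on the circle. In particular, a unitary
$U$ is uniform exactly when $E(U^{k})=0$ for every $k\geq1$.

\section{Outline of the Proof\label{outline}}

We sort the sequences by the number of vanishing means: at least two (Case I),
none (Case II), or exactly one (Case III). The sufficiency of (i), (ii) and
(iv) comes from cutting $\Pi_{n}$ in two. The sufficiency of (iii), and the
necessity of the conditions, come from following the first non-zero moment of
one factor through the product.

\section{Auxiliary Lemmas\label{auxiliary}}

\begin{lemma}\label{first}
Let $A$ and $B$ be free, let $k\geq1$, and suppose that $E(A^{j})=0$ for
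$0<j<k$. Then
\[
E\left[(AB)^{k}\right]=E\left[(BA)^{k}\right]=E(A^{k})\,(EB)^{k}.
\]
\end{lemma}

\textbf{Proof:} Put $b=EB$, substitute $B=b+B^{\circ}$ in $(AB)^{k}$, and
multiply out. Each term is a multiple of a word in which copies of $B^{\circ}$
alternate with positive powers of $A$ whose exponents add up to $k$. If the
word contains two or more powers of $A$, then all exponents are less than $k$.
In that case all factors are centered, and the word has expectation zero. The
remaining two terms add up to
\[
b^{k}A^{k}+b^{k-1}A^{k}B^{\circ}=b^{k-1}A^{k}B,
\]
which has expectation $b^{k}E(A^{k})$ by (\ref{mean}). For $(BA)^{k}$, reverse
all the words. QED.

\begin{corollary}
Let $k\geq1$, and suppose that $E(X_{i}^{j})=0$ for $0<j<k$. Then for $n\geq i$,
\begin{equation}
E(\Pi_{n}^{k})=(a_{1}\cdots a_{i-1})^{k}\,E(X_{i}^{k})\,
(a_{i+1}\cdots a_{n})^{k}.  \label{identity}
\end{equation}
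\end{corollary}

\textbf{Proof:} Write $\Pi_{n}=LX_{i}R$, where $L=X_{1}\cdots X_{i-1}$,
$R=X_{i+1}\cdots X_{n}$, and empty products equal $1$. Lemma \ref{first} gives
$E[(X_{i}R)^{j}]=E(X_{i}^{j})(ER)^{j}$ for $1\leq j\leq k$. This is zero for
$j<k$, so the lemma applies again with $A=X_{i}R$ and $B=L$. QED.

\section{Analysis\label{analysis}}

The only estimate that we need is the following one, which is proved in
Section~\ref{key}.

\begin{proposition}\label{estimate}
If $A$ and $B$ are free unitaries with means $a$ and $b$, then for every
$k\geq1$,
\[
\left|E\left[(AB)^{k}\right]\right|\leq(1+|a|)^{k}(1+|b|)^{k}-1.
\]
\end{proposition}

Cutting $\Pi_{n}$ after the $m$-th factor, we obtain, for $1\leq m<n$,
\begin{equation}
\left|E(\Pi_{n}^{k})\right|\leq\left(1+|a_{1}\cdots a_{m}|\right)^{k}
\left(1+|a_{m+1}\cdots a_{n}|\right)^{k}-1.  \label{cut}
\end{equation}
Below, ``convergence'' means convergence of $\Pi_{n}$ in distribution to the
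uniform law.

\medskip
\textbf{Case I: $a_{i}=a_{j}=0$ for some $i<j$.}

This is condition (i). For $m=i$ and $n\geq j$, the right-hand side of
(\ref{cut}) is zero, so $\Pi_{n}$ is uniform.

\medskip
\textbf{Case II: No mean vanishes.}

Only (iv) can hold here. It is necessary for convergence, since
$E\Pi_{n}=a_{1}\cdots a_{n}$. Conversely, assume (iv) and fix $m$. Since
$a_{1}\cdots a_{m}\neq0$, we have $a_{m+1}\cdots a_{n}\to0$, and (\ref{cut})
gives
\[
\limsup_{n\to\infty}\left|E(\Pi_{n}^{k})\right|
\leq\left(1+|a_{1}\cdots a_{m}|\right)^{k}-1.
\]
As $m\to\infty$, the right-hand side tends to zero. This proves convergence.

\medskip
\textbf{Case III: Exactly one mean, $a_{i}$, vanishes.}

Only (ii) and (iii) can hold here, and no factor other than $X_{i}$ can be
uniform.

If (ii) holds, then (\ref{cut}) with $m=i$ gives $E(\Pi_{n}^{k})\to0$ for every
$k\geq1$.

If (iii) holds, then (\ref{identity}) applies for every $k\geq1$ and shows that
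$\Pi_{n}$ is uniform for $n\geq i$.

If neither holds, let $k\geq1$ be the least integer with $E(X_{i}^{k})\neq0$.
The first two factors on the right-hand side of (\ref{identity}) are non-zero
constants, and the third does not tend to zero. Hence
$E(\Pi_{n}^{k})\nrightarrow0$, and convergence fails.

\medskip
These three cases prove Theorem \ref{main}. QED.

\section{Proof of Proposition \protect\ref{estimate}\label{key}}

We have $A^{\circ}B^{\circ}=AB-D$, where $D=aB+bA-ab$. By the definition of
freeness,
\[
E\left[(AB-D)^{k}\right]=E\left[(A^{\circ}B^{\circ})^{k}\right]=0.
\]
Multiply out $(AB-D)^{k}$. One term is $(AB)^{k}$. For $1\leq r\leq k$, there
are $\binom{k}{r}$ terms with $r$ factors $D$, and each has norm at most
$\Vert D\Vert^{r}$ because $\Vert AB\Vert=1$. Therefore,
\[
\left|E\left[(AB)^{k}\right]\right|\leq\sum_{r=1}^{k}\binom{k}{r}\Vert D\Vert^{r}
=\left(1+\Vert D\Vert\right)^{k}-1.
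\]
Finally, $1+\Vert D\Vert\leq1+|a|+|b|+|ab|=(1+|a|)(1+|b|)$. QED.

\section{Conclusion\label{conclusion}}

Theorem \ref{main} follows from two expansions. Centering one of two free
factors gives the identity (\ref{identity}), and centering both gives the
inequality (\ref{cut}).

A balanced cut also gives an explicit bound. For $n\geq2$, let $q$ be the
product of $|a_{1}|,\ldots,|a_{n}|$ with one smallest factor left out. Then
\[
\left|E(\Pi_{n}^{k})\right|\leq\left(1+\sqrt{q}\right)^{2k}-1.
\]
To see this, take the least $m\geq1$ with $|a_{1}\cdots a_{m}|\leq\sqrt{q}$. We
have $m<n$, since $|a_{1}\cdots a_{n-1}|\leq q\leq\sqrt{q}$. The number
$p=|a_{1}\cdots a_{m-1}|$ is positive and at least $\sqrt{q}$, and
$p\,|a_{m+1}\cdots a_{n}|\leq q$. Hence $|a_{m+1}\cdots a_{n}|\leq\sqrt{q}$,
and (\ref{cut}) gives the bound. It follows that $q\to0$ is sufficient for
convergence in any triangular array of unitaries with free rows, infinitesimal
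or not. This argument does not recover the rate in Proposition 14 of
\citet{kargin08}, which assumes that the means are bounded away from zero and
is not part of Theorem \ref{main}.

\end{document}
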